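# Cut-elimination for abstract focussing: termination without types

Claude

*Autonomous unpublished manuscript*

## Abstract

Graham-Lengrand proved that an abstract machine eliminates the cuts of LAF, his abstract focussed sequent calculus, using a realisability model built by induction on formulae. We give a simpler proof. Termination holds for all proof-terms, typed or not, and follows from one fixpoint and one structural induction with two cases. Types serve only to check the output. The hypothesis that formulae be well-founded is no longer needed, either for cut-elimination or for the Adequacy Lemma.

## Introduction

In big-step focussing [Zei08], a positive formula is proved by filling the holes of a pattern, and refuted by a function defined by cases on patterns. Eliminating cuts then amounts to running a program. Part II of Graham-Lengrand's dissertation [GL14] develops this view into the system LAF, which has quantifiers and takes connectives and contexts as parameters. Its final theorem [GL14, Section 7.4] says that, in a well-founded instance of LAF, an abstract machine normalises every typed command, so that cuts are admissible.

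Two things have to be shown:

- that the machine stops;
- that it returns a proof of the sequent it was given.

The difficulty is in the first. The dissertation interprets every type in a realisability algebra, proves an Adequacy Lemma, and transfers it to instances with eigenlabels. It then shows that renaming preserves normalisation, and concludes by a four-part simultaneous induction on types.

We replace this chain by an observation about the grammar of proof-terms: *a negative label can be called, but is never passed as an argument.* An induction may therefore assume less about labels than it proves about functions. Two sets of values suffice, a larger one for labels and a smaller one for functions, and neither depends on a type.

Section 1 recalls LAF and its machine, and lists the structural laws that we use, some of which are implicit in [GL14]. Section 2 proves termination. Section 3 checks types and concludes cut-elimination for all instances, well-founded or not. Section 4, which that proof does not need, recovers the Adequacy Lemma and the dissertation's model-relative form of normalisation. Section 5 discusses related works.

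## Notations and prerequisites

Labels come in three *kinds*: positive labels x⁺, negative labels x⁻, and eigenlabels, which stand for terms. A *renaming* π is a kind-preserving map on labels.

A *decomposition* is a finite tree of the grammar

E ::= a ∣ ∼b ∣ • ∣ E₁,E₂ ∣ c.E

whose *entries* a, b, c are respectively positive, negative and of term kind. Its *structure* |E| is the tree with its entries erased, and E[i] is the entry at position i.

A *context* K has a set dom K of labels, and an entry K[x] of the same kind as x for each x ∈ dom K. It can be extended into a context K;E. This extension operation is a parameter.

Maps and relations apply to contexts and decompositions entry by entry. Related contexts have the same domain, and related decompositions have the same structure. A context or decomposition is *over* a set X if all its negative entries lie in X.

## 1 Presentation of the system

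### 1.1 Types and proof-terms

We work in what [GL14] calls an *instance with explicit label updates*. It provides:

- sorts s, terms r (including the eigenlabels), and a sorting relation Σ ⊪ r : s;
- atoms a, molecules M, and patterns p, each pattern having a structure |p|;
- a relation Δ ⊩ p : M, where Δ is a decomposition made of atoms, molecules and sorts, and |Δ| = |p|;
- a *naming policy*, giving for each set of labels V and structure δ a renaming π(V,δ) and a decomposition of labels st(V,δ) of structure δ.

Arities play no role below and are omitted. The instance is *well-founded* if the relation "M′ is an entry of some Δ with Δ ⊩ p : M" is well-founded. We do not assume this.

**Definition 1 (Types and typing contexts).** A *type* A is a pair (a,**r**), a pair (M,**r**), or a sort, where **r** is a list of terms. Positive types (a,**r**) carry an equivalence relation ≡. A substitution σ of terms for eigenlabels acts on types through **r**. Typing contexts Γ, Θ are contexts of types. The context Γσ has the same domain as Γ, and Γᵉ is the eigenlabel part of Γ.

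Let E have the same structure as Δ, with terms as its entries of term kind. The decomposition of types Δ{**r**,E} is obtained from Δ by pairing each atom or molecule with the list rₖ::…::r₁::**r**, where r₁,…,rₖ are the terms met in E on the way from the root to that position. Thus

Δ{**r**,E}σ = Δ{**r**σ, Eσ}.  (1)

Writing π and st for the naming policy at (dom Γ, |Δ|), we set

Γ;(Δ,**r**) := (Γπ) ; Δ{**r**π, st}.

**Definition 2 (LAF).** A *command* c has the form ⟨h ∣ p d⟩, where

- the *head* h is a negative label or a function;
- d is a decomposition whose positive entries are labels, whose negative entries are **functions**, and whose other entries are terms;
- a *function* f is a partial map from patterns to commands.

The definition is inductive, so proof-terms are well-founded trees, possibly infinitely branching. A *cut* is a command whose head is a function. The typing rules are in Fig. 1.

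| Rule | Premisses | Conclusion |
|---|---|---|
| pos | Γ[x⁺] ≡ A | Γ ⊢ x⁺ : A |
| neg | Γ[x⁻] = A | Γ ⊢ x⁻ : A |
| term | Γᵉ ⊪ r : s | Γ ⊢ r : s |
| async | dom f is the set of patterns that decompose M, and Γ;(Δ,**r**) ⊢ f(p) whenever Δ ⊩ p : M | Γ ⊢ f : (M,**r**) |
| sync | Γ ⊢ h : (M,**r**), Δ ⊩ p : M, and Γ ⊢ d : Δ{**r**,d} | Γ ⊢ ⟨h ∣ p d⟩ |

*Figure 1: LAF*

This is the system of [GL14] in fewer rules. Its rules for decomposition terms amount to typing d entry by entry, and its rules select and cut are the two cases of our sync.

### 1.2 The abstract machine

**Definition 3 (Abstract machine).** A *value* is a label, a term, or a *closure* ⟪f,ρ⟫. Here ρ is an *environment*, that is, a context of values. Closures are of negative kind. The eigenlabel part of ρ acts as a substitution.

A *triple* ⟨v ∣ p D⟩ consists of a negative value, a pattern and a decomposition of values. Proof-terms are evaluated by

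x·ρ := ρ[x],  r·ρ := rρ,  f·ρ := ⟪f,ρ⟫,  ⟨h ∣ p d⟩·ρ := ⟨h·ρ ∣ p (d·ρ)⟩,

the result being undefined if a look-up fails. Renamings act on values and environments by

π∘x = π(x),  π∘r = rπ,  π∘⟪f,ρ⟫ = ⟪f, π∘ρ⟫,  (π∘ρ)[x] = π∘(ρ[x]),

with dom(π∘ρ) = dom ρ. When V is the domain of a typing context, there is an environment id_V mapping each x ∈ V to itself. We write V;δ for dom(id_V ; st(V,δ)).

**Definition 4 (Normal forms).** The partial map nf_V is defined recursively on triples of the form c·ρ by

- nf_V ⟨⟪f,ρ⟫ ∣ p D⟩ := nf_V ( f(p)·(ρ;D) );
- nf_V ⟨x⁻ ∣ p D⟩ := ⟨x⁻ ∣ p d⟩.

In the second clause, d is D with each closure ⟪f,ρ⟫ replaced by the function

q ↦ nf_{V;|q|} ( f(q)·((π∘ρ);st) )  (q ∈ dom f),

where π and st are the naming policy at (V,|q|). The result is defined when all the recursive calls are, and it is then cut-free.

This is the big-step semantics of [GL14], with one adjustment. We choose names from V, where the dissertation uses dom ρ, because those names must be fresh in the output. Remark 14 covers the original convention.

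### 1.3 Structural laws

Substitutions are extended by the identity outside their domain, and obey the usual laws.

- **(S1)** xσ = σ(x), the identity acts trivially, and (rσ)τ = r(στ).
- **(S2)** Σ ⊪ x : Σ(x). If Σ ⊪ r : s, and Σ′ ⊪ σ(x) : Σ(x) for all x ∈ dom Σ, then Σ′ ⊪ rσ : s.
- **(S3)** A ≡ B implies Aσ ≡ Bσ.

A term r is *in the scope* of Γ if rσ depends only on the values of σ on dom Γ. A derivation is *well-scoped* if, in each of its sequents, the terms occurring in types are in the scope of the context.

Context extension only files entries under labels.

- **(C1)** Every negative entry of ρ;D is an entry of ρ or of D.
- **(C2)** *Correlation.* For any relation R between values and types, ρ R Γ and D R Φ imply (ρ;D) R (Γ;Φ).
- **(C3)** *Naming.* Let K be a typing context or an environment, and let π and st be the naming policy at (dom K, |E|). Then (K;E)[π(x)] = K[x] for x ∈ dom K, and (K;E)[st[i]] = E[i].

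Laws (C2) and (C3) are the dissertation's "generic correlation" and "respecting naming policies", and (C1) is the unary form of (C2). They hold for De Bruijn indices and levels, hence for LAF_K1 and LAF_K2, the two instances to which [GL14] applies its theorem.

**Remark 5.** Subject Reduction in [GL14] uses laws of this sort tacitly, and they cannot simply be dropped.

- If ≡ identifies a(x) with b(x) only for eigenlabels x, then b(k) follows from a(k), for a constant k, by a cut on ∀x(a(x) ⇒ b(x)). There is no cut-free proof.
- If a cut formula may mention the next fresh eigenlabel z, then ∀x(a(x) ⇔ a(z)) is provable by capture.
- If environments and typing contexts file two atoms under swapped labels, the machine returns ill-typed terms.

## 2 Termination

This section uses no types, and no law other than (C1).

**Definition 6 (Steps).** The relation ≻ on triples has two clauses:

- **(call)** ⟨⟪f,ρ⟫ ∣ p D⟩ ≻ f(p)·(ρ;D), when the right-hand side is defined;
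- **(open)** ⟨x⁻ ∣ p D⟩ ≻ ⟨π∘κ ∣ q E⟩, for any closure κ that is an entry of D, any renaming π, any pattern q, and any decomposition of labels E.

Let ⊥ be the least set that contains a triple whenever it contains all its ≻-successors. The members of ⊥ start no infinite chain, and we may reason on them by induction along ≻.

Every recursive call of nf is either a (call) step, or an (open) step followed by a (call) step.

**Lemma 7 (Fixpoint).** Let X ↦ X° be an inclusion-reversing map on the subsets of a set. There is a subset G such that

G = G°°,  G° ⊆ G,  and X ⊆ G whenever X ⊆ X°°.

*Proof.* Let G be the union of all X such that X ⊆ X°°. The map X ↦ X°° is monotone, so G ⊆ G°°. Then G°° ⊆ (G°°)°°, so G°° ⊆ G. Finally G° = (G°)°°, so G° ⊆ G. ∎

A *variant* of a value is the result of applying zero or more renamings to it. For a set X of negative values, let

X° := { v : ⟨v′ ∣ p D⟩ ∈ ⊥ for all variants v′ of v, all p, and all D over X }.

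This map reverses inclusion, so Lemma 7 provides a set G. Each X° is closed under renaming. Hence so is G = G°°.

**Lemma 8 (Labels).** Every negative label belongs to G.

*Proof.* Let L be the set of negative labels. It suffices to show L ⊆ L°°. Variants of labels are labels, so consider ⟨x⁻ ∣ p D⟩ with D over L°. Each successor is ⟨π∘κ ∣ q E⟩ with κ ∈ L° and E over L, and so lies in ⊥. Hence ⟨x⁻ ∣ p D⟩ ∈ ⊥. ∎

**Theorem 9 (Termination).** For every environment ρ over G,

1. f·ρ ∈ G° for every function f;
2. c·ρ ∈ ⊥ for every command c such that c·ρ is defined.

By Lemma 8, this applies in particular to ρ = id_V.

*Proof.* By simultaneous induction on f and c.

1. A variant of ⟪f,ρ⟫ has the form ⟪f,ρ′⟫ with ρ′ over G, since G is closed under renaming. Let D be over G. The only possible successor of ⟨⟪f,ρ′⟫ ∣ p D⟩ is f(p)·(ρ′;D). By (C1), ρ′;D is over G, so that successor lies in ⊥ by the induction hypothesis.

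2. Let c = ⟨h ∣ p d⟩. If h is a label, then h·ρ ∈ G by assumption. If h is a function, then h·ρ ∈ G° ⊆ G by the induction hypothesis. The negative entries of d are functions, so d·ρ is over G°, again by the induction hypothesis. Since h·ρ ∈ G = (G°)°, we get c·ρ ∈ ⊥. ∎

Point 1 also shows, by induction, that every inductively built environment is over G.

The looping term (λx.xx)(λx.xx) is excluded because it passes a label as an argument. Such an argument would only be known to lie in G, whereas point 2 needs G°. Its full η-expansion is an infinite branch, which is not a proof-term.

## 3 Cut-elimination

It remains to see that a typed run never gets stuck and returns a typed result.

We type labels, terms and triples by the rules pos, neg, term and sync. For closures we add one rule:

> If Θ ⊢ f : A has a well-scoped derivation and Γ ⊢ ρ : Θρ, then Γ ⊢ ⟪f,ρ⟫ : Aρ.

**Lemma 10 (Extension).** Let ":" be any relation between values and types. Assume that **r** and the terms occurring in Θ are in the scope of Θ. Put ρ′ = ρ;D and Θ′ = Θ;(Δ,**r**). If ρ : Θρ and D : Δ{**r**ρ,D}, then ρ′ : Θ′ρ′.

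*Proof.* Let π and st be the naming policy at (dom Θ, |Δ|), which equals (dom ρ, |D|). By (C3), the substitutions πρ′ and ρ agree on dom Θ, and ρ′ sends the eigenlabels of st to the corresponding entries of D. By (S1), scoping and (1),

(Θπ)ρ′ = Θρ  and  Δ{**r**π,st}ρ′ = Δ{**r**ρ,D}.

So the relation "v : Aρ′" relates ρ to Θπ, and D to Δ{**r**π,st}. By (C2) it relates ρ′ to Θ′. ∎

**Lemma 11 (Subject Reduction).**

1. If Γ ⊢ ρ : Θρ and Θ ⊢ c has a well-scoped derivation, then c·ρ is defined and Γ ⊢ c·ρ.
2. If Γ ⊢ ⟨⟪f,ρ⟫ ∣ p D⟩, then f(p)·(ρ;D) is defined and typed in Γ.

*Proof.* 1. Let u be the head of c or an entry of its decomposition, with Θ ⊢ u : A. Then Γ ⊢ u·ρ : Aρ. This holds by assumption for a negative label, by (S3) and transitivity of ≡ for a positive label, by (S2) for a term, and by the closure rule for a function. By (1), rule sync applies.

2. Inverting the rules gives Θ, M, **r** and Δ such that Θ ⊢ f : (M,**r**) is well-scoped and

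Γ ⊢ ρ : Θρ,  Δ ⊩ p : M,  Γ ⊢ D : Δ{**r**ρ,D}.

Put Θ′ = Θ;(Δ,**r**). By async, f(p) is defined and Θ′ ⊢ f(p). Lemma 10 gives Γ ⊢ (ρ;D) : Θ′(ρ;D). Now apply point 1. ∎

**Lemma 12 (Weakening).** Let Γ′ = Γ;(Δ,**r**), with naming policy π and st. Then Γ′ ⊢ st : Δ{**r**π,st}. Moreover, for every value v, Γ ⊢ v : A implies Γ′ ⊢ π∘v : Aπ.

*Proof.* By (C3), Γ′ declares each label of st with the required type, which gives the first claim.

The second is by induction on the typing of v. By (C3), Γ′[π(x)] = Γ[x]π for x ∈ dom Γ. With (S2) and (S3), this settles labels and terms.

Suppose that ⟪f,ρ⟫ has type Bρ, from Θ ⊢ f : B and Γ ⊢ ρ : Θρ. The induction hypothesis gives Γ′ ⊢ π∘ρ : (Θρ)π. By (S1) and scoping, (Θρ)π = Θ(π∘ρ) and (Bρ)π = B(π∘ρ). So the closure rule applies. ∎

**Theorem 13 (Cut-elimination).** Consider any instance satisfying the laws of Section 1.3, well-founded or not. Let Γ ⊢ c have a well-scoped derivation, and let V = dom Γ. Then nf_V(c·id_V) is defined, and it is a cut-free command c′ such that Γ ⊢ c′.

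*Proof.* We have Γ ⊢ id_V : Γ. So c·id_V is defined and typed in Γ by Lemma 11, and it lies in ⊥ by Theorem 9. It now suffices to prove the following, for triples t ∈ ⊥ obtained by evaluating a command:

> For all Γ, if Γ ⊢ t and V = dom Γ, then nf_V(t) is defined and Γ ⊢ nf_V(t).

We use induction along the transitive closure of ≻. If the head of t is a closure, Lemma 11.2 and the induction hypothesis conclude.

Otherwise t = ⟨x⁻ ∣ p D⟩. Its normal form keeps the head, the pattern, and the positive labels and terms of D. So sync applies, provided that each closure κ = ⟪f,ρ⟫ in D, of type (M,**r**) say, is replaced by a function of that type.

The domain of f is the set of patterns that decompose M. Let Δ ⊩ q : M and Γ′ = Γ;(Δ,**r**), with naming policy π and st. Applying (C2) to id_V and st, with the full relation, gives dom Γ′ = V;|q|. By Lemma 12,

Γ′ ⊢ ⟨π∘κ ∣ q st⟩.

By Lemma 11.2, the triple t′ = f(q)·((π∘ρ);st) is defined and typed in Γ′. It is two ≻-steps below t. By the induction hypothesis, nf_{V;|q|}(t′) is defined and typed in Γ′. This command depends on q but not on the choice of Δ, so async applies. ∎

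The last two paragraphs also apply to κ = f·id_V, for which t′ ∈ ⊥ by Theorem 9. So cuts are eliminated from functions too, and hence from the other sequent forms of [GL14].

**Remark 14 (Other naming conventions).** Typed commands normalise however π and st are chosen in Definition 4, provided |st| = |q|. This includes the choice made in [GL14].

Indeed, Theorem 9 allows every choice. To see that no run gets stuck, replace Γ and Γ′ by a formal context in which each label and term has every type of its kind. Lemma 11 is unaffected, and Lemma 12 then holds for all π and st. The induction of Theorem 13 shows that every recursive call is defined.

## 4 Adequacy without well-foundedness

The dissertation states normalisation under a correlation hypothesis that refers to its model. To cover that formulation as well, we apply Lemma 7 to an arbitrary realisability algebra. Here the laws of Section 1.3 are not assumed, and Γ;(Δ,**r**) and Γᵉ may be arbitrary operations.

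In our notation, a *realisability algebra* provides:

- denotations of the three kinds, and contexts ρ of denotations, each with a valuation ρᵉ;
- denotations f·ρ and r·ρ = rρ, taken to be defined wherever they are used, from which d·ρ and c·ρ are formed as before;
- a set ⊥ of triples of denotations;
- sets ⟦s⟧ and ⟦(a,𝔯)⟧ of denotations, for lists 𝔯 of term denotations, and sets ⟦Σ⟧ of valuations.

There are two axioms. If Σ ⊪ r : s and ρᵉ ∈ ⟦Σ⟧, then rρ ∈ ⟦s⟧. If A ≡ B, then ⟦Aρ⟧ = ⟦Bρ⟧.

**Definition 15 (Interpretation of types).** Let X be a set of pairs (v,(M,𝔯)), with v a negative denotation. Write v ∈_X A to mean (v,A) ∈ X if A is negative, and v ∈ ⟦A⟧ otherwise. Write ρ ∈_X Γ if ρᵉ ∈ ⟦Γᵉ⟧, the two contexts declare the same positive and negative labels, and ρ[x] ∈_X Γ[x]ρ for those labels. Put

X° := { (v,(M,𝔯)) : ⟨v ∣ p D⟩ ∈ ⊥ whenever Δ ⊩ p : M and D ∈_X Δ{𝔯,D} },

and let G be given by Lemma 7.

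**Theorem 16 (Adequacy).** Assume the following.

- *Typing correlation:* if ρ ∈_G Γ and D ∈_G Δ{**r**ρ,D}, then (ρ;D) ∈_G Γ;(Δ,**r**).
- *Stability:* if D ∈_G Δ{**r**ρ,D} and f(p)·(ρ;D) ∈ ⊥, then ⟨f·ρ ∣ p D⟩ ∈ ⊥.

Let ρ ∈_G Γ. If Γ ⊢ u : A, for u a positive label, a term or a function, then u·ρ ∈_{G°} Aρ. If Γ ⊢ c, then c·ρ ∈ ⊥.

*Proof.* By induction on the derivation. Rules pos and term follow from the two axioms.

For async, let Δ ⊩ p : M and D ∈_G Δ{**r**ρ,D}. Typing correlation and the induction hypothesis give f(p)·(ρ;D) ∈ ⊥, and stability concludes.

For sync, h·ρ ∈_G (M,**r**ρ), by the assumption on ρ or by the induction hypothesis and G° ⊆ G. The induction hypothesis also gives d·ρ ∈_{G°} Δ{**r**ρ,d·ρ}. Conclude from G = G°°. ∎

The component of X° at M depends only on the components of X at the molecules into which M decomposes. In a well-founded instance, the dissertation's negative interpretation is the set N defined recursively by N = N°. Induction on M then gives G = G° = N, so Theorem 16 yields its Adequacy Lemma.

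Now take values as denotations and the normalising triples as ⊥, and let ⟦s⟧ and ⟦(a,𝔯)⟧ contain all values of their kind. Stability is one machine step. The dissertation's hypothesis of "correlation with eigenlabels" is (C2) for the relations "v ∈_G Aσ", and its models satisfy (C3) on eigenlabels. With (S1), this is all that Lemma 10 uses to give typing correlation along a well-scoped derivation. Hence c·ρ normalises whenever Γ ⊢ c and ρ ∈_G Γ, which is the normalisation theorem in its original form.

## 5 Related works

The calculus, the machine and the strategy of type preservation come from [GL14]; see also [GL15]. The induction in Theorem 9 has the shape of Tait's [Tai67].

Lemma 7 is the Knaster–Tarski argument applied to the square of an inclusion-reversing map, as in Van Gelder's alternating fixpoint [VG93]. Barbanera and Berardi [BB96] use such a fixpoint for normalisation, once for each type. Giving a formula a strong and a weak reading goes back to Schütte [Sch60] and Girard [Gir76]. What we add is the use of one such pair, with no types, to prove that a machine stops.

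Zeilberger [Zei08, Zei09] proves the admissibility of cuts for propositional big-step focussing by Gentzen's method. This takes a nested induction on formulae and derivations, and needs well-founded formulae. Schroeder-Heister [SH16] and Nicolai [Nic20] showed that circular formulae are harmless once initial sequents are restricted. Nicolai's proof tracks a complexity measure for formula occurrences through inversion, contraction and reduction. Section 2 needs no measure and transforms no derivation.

The closest termination results are in game semantics. Coquand [Coq95, Coq26] analyses the pointer structure of a debate between two proofs. His argument was applied to abstract machines by Curien [Cur98], and revisited by Clairambault and Harmer [CH10]. Bounds that do not depend on types appear in [Cla11]. So the possibility of termination without types is not our discovery. That route, however, needs a translation of runs into interaction sequences and a combinatorial lemma about them. The lemma itself follows quickly from Lemma 7.

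**Proposition 17 (Coquand).** Let φ be a map on the positive integers with φ(n) ∈ V(n), where V(0) = ∅, V(1) = {0}, and V(n+1) = {n} ∪ V(φ(n)) for n > 0. Then there are m₀ < m₁ < … with φ(mₖ₊₁) = mₖ + 1.

*Proof.* Suppose not. Then we may use induction on the forest in which the children of n are the numbers m+1 with φ(m) = n. Take G from Lemma 7 for X° := ℕ ∖ φ(X).

We claim that V(n) ⊆ G implies n ∈ G°. Otherwise n = φ(m) with m ∈ G, so V(m+1) ⊆ G. By induction m+1 ∈ G°, whence φ(m+1) ∉ G°° = G. This contradicts φ(m+1) ∈ V(m+1).

Since V(n) ⊆ {0,…,n−1}, ordinary induction now puts every n in G° ⊆ G. But 1 ∈ G and φ(1) = 0 give 0 ∉ G°. ∎

## Conclusion and further work

Cut-elimination in LAF terminates because proof-terms are well-founded and never pass a negative label as an argument. The structure of formulae plays no part in it.

The argument is impredicative and gives no bound on the length of a run. It also leaves open the question, raised in [GL14], of strong normalisation for a non-deterministic reduction on proof-terms.
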